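\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand\cO{\mathcal O}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\cS{\mathcal S}
\newcommand\cX{\mathcal X}
\newcommand\cY{\mathcal Y}
\newcommand\cZ{\mathcal Z}
\newcommand\bP{\mathbb P}
\newcommand\bZ{\mathbb Z}
\newcommand\bQ{\mathbb Q}
\newcommand\bR{\mathbb R}
\newcommand\bC{\mathbb C}
\newcommand\bF{\mathbb F}
\newcommand\et{\mathrm{\acute et}}
\newcommand\rII{\mathrm{II}}

\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\In}{In}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\charac}{char}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Tr}{Tr}
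\DeclareMathOperator{\spe}{sp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Scheme models of K3 surfaces]
{On smooth scheme models of K3 surfaces with Shioda--Inose structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for a K3 surface over a local field,
with a Shioda--Inose structure of product type,
to extend to a smooth proper scheme after a finite extension.
All characteristics and residue characteristics are allowed.
If the cohomology is unramified and the condition holds,
there is a smooth projective model over an unramified extension.
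This sharpens a theorem of Matsumoto, and also corrects it, since the condition can fail.
The proof rests on a result for all K3 surfaces:
if there is a smooth proper scheme model, then there is a smooth projective one.
We also treat general Shioda--Inose structures away from $2$,
and determine the bad primes of singular K3 surfaces.
\end{abstract}

\maketitle

\section*{Introduction}

This paper is about smooth proper models of K3 surfaces which are \emph{schemes}.
Matsumoto \cite[Theorems 0.1 and 0.3]{M1}\footnote{
We quote statements and numbers from the arXiv version of February 2012.}
stated the following criterion for K3 surfaces with a Shioda--Inose structure of product type
(Definition~\ref{def:SI}), in residue characteristic different from $2$ and $3$.
If the second cohomology is unramified or crystalline,
then such a model exists over an extension of ramification index $1$, $2$, $3$, $4$ or $6$,
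followed in positive characteristic by a purely inseparable extension.
He left open whether an extension is needed.

We remove the restriction on the residue characteristic, the ramification and the inseparability,
and we make the model projective.
One further condition, absent from \cite{M1}, turns out to be needed.
We show that it is both necessary and sufficient.

Throughout, $K$ is a complete discrete valuation field of any characteristic,
with ring of integers $\cO_K$, absolute Galois group $G_K$,
and perfect residue field $k$ of characteristic $p \geq 0$.
A \emph{model} of a smooth proper surface $X$ over $K$
is a proper flat algebraic space over $\cO_K$ with generic fiber $X$.
We say that $X$ has \emph{weak good reduction} if it has a smooth model.
As in \cite{M1}, we say that $X$ has \emph{good reduction} if it has a smooth model which is a scheme.
We add ``potential'' when a finite extension of $K$ is allowed.
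The cohomological hypothesis is always the following.
\begin{itemize}
\item[(U)] Either $H^2_\et(X_{\overline K}, \bQ_l)$ is unramified for some prime $l \neq p$,
or $K$ has mixed characteristic and $H^2_\et(X_{\overline K}, \bQ_p)$ is crystalline.
\end{itemize}
For a K3 surface $X$, let $K_X$ be the finite extension of $K$ cut out by the action of $G_K$ on $\Pic X_{\overline K}$.
Under (U) it is unramified.

A Shioda--Inose structure of product type determines two elliptic curves over $\overline K$
(Lemma~\ref{lem:normalform}).
Orthogonality of homomorphisms between elliptic curves refers to the quadratic form given by the degree.

\begin{theorem} \label{thm:product}
Let $Y$ be a K3 surface over $K$ with a Shioda--Inose structure of product type,
and let $E$, $E'$ be the associated elliptic curves.
Assume that $Y$ satisfies {\rm (U)}.
Then $Y$ has potential weak good reduction,
and $E$, $E'$ reduce to elliptic curves $E_0$, $E'_0$ over $\overline k$.
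Moreover the following are equivalent.
\begin{enumerate}
\item $Y$ has potential good reduction.
\item $Y$ has a smooth projective model over the unramified extension $K_Y$.
\item No isomorphism $E_0 \to E'_0$ is orthogonal to $\Hom(E,E') \subset \Hom(E_0,E'_0)$.
\end{enumerate}
If $E$ and $E'$ are not isogenous, then {\rm (3)} says that $j(E)-j(E')$ is a unit,
and it implies that $Y$ has a smooth projective model over $\cO_K$ itself.
\end{theorem}

For every prime $p$ there are examples in which (3) fails,
so the statements of \cite{M1} quoted above do not hold as they stand (Remark~\ref{rem:counter}).
There are also examples in which an unramified extension is unavoidable (Remark~\ref{rem:extension}).

Away from $2$ we can drop the assumption ``of product type''.

\begin{theorem} \label{thm:general}
Assume $\charac K = 0$ and $p \neq 2$.
Let $Y$ be a K3 surface over $K$ satisfying {\rm (U)},
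such that $Y_{\overline K}$ has a Shioda--Inose structure with abelian surface $A$.
Then $Y$ has potential weak good reduction, and $A$ reduces to an abelian surface $A_0$ over $\overline k$.
Conditions {\rm (1)} and {\rm (2)} of Theorem~{\rm \ref{thm:product}} are equivalent,
and they hold if and only if no class of square $-2$ in $\NS(A_0)$ is orthogonal to $\NS(A)$.
\end{theorem}

Both theorems depend on the next one, which applies to every K3 surface and involves no field extension in (1) and (2).
A \emph{root} is a class of square $-2$.
If $X$ has potential weak good reduction, we write $X_0$ for the geometric special fiber of a smooth model.
Up to isometry, the embedding $\Pic X_{\overline K} \subset \Pic X_0$ is independent of the model
(Lemma~\ref{lem:corr}).

\begin{theorem} \label{thm:scheme}
For a K3 surface $X$ over $K$ the following are equivalent.
\begin{enumerate}
\item $X$ has good reduction over $K$.
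\item $X$ has a smooth projective model over $\cO_K$.
\item $X$ satisfies {\rm (U)}, it has potential weak good reduction,
and no root of $\Pic X_0$ is orthogonal to $\Pic X$.
\end{enumerate}
\end{theorem}

Finally we consider singular K3 surfaces, that is, those of Picard number $20$ in characteristic $0$.
The following replaces \cite[Corollary 0.5]{M1}, according to which they all have potential good reduction.

\begin{corollary} \label{cor:singular}
Let $Y$ be a singular K3 surface over $\overline\bQ \subset \bC$ with transcendental lattice $T$, and let $p$ be a prime.
Then $Y$ fails to have potential good reduction at some place above $p$
if and only if $T \otimes \bZ_q$ contains a vector of square $-2$ for every prime $q \neq p$.
This happens for at most one $p$.
\end{corollary}

For example, the Fermat quartic has $T = \langle 8 \rangle^{\oplus 2}$, and the exceptional prime is $2$.
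If $p \equiv 3 \pmod 4$ and
$T = \left(\begin{smallmatrix} 2 & 1 \\ 1 & (p+1)/2 \end{smallmatrix}\right)$,
the exceptional prime is $p$.

\medskip

The general criteria found after \cite{M1} concern weak good reduction.
Matsumoto \cite{M2} deduced potential weak good reduction from (U)
when there is an ample line bundle $L$ with $p > L^2+4$,
and gave examples where no smooth model is a scheme \cite[Section 5.2]{M2}.
Bragg--Yang \cite{BY} obtained further cases by means of Hecke orbits.
For $\charac K = 0$, assuming that a Kulikov model exists potentially,
Liedtke--Matsumoto \cite{LM} showed that an unramified extension suffices,
and Chiarellotto--Lazda--Liedtke \cite{CLL} determined when no extension is needed.
Theorem~\ref{thm:scheme} is the counterpart of this last result for schemes,
and the flops of \cite{LM} are our main tool.
One expects potential weak good reduction to follow from (U) for every K3 surface.
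We prove this only in the situations of Theorems \ref{thm:product} and \ref{thm:general};
in particular we do not treat Shioda--Inose structures not of product type when $p=2$.

Section~\ref{sec:prelim} collects the tools.
Theorems \ref{thm:scheme}, \ref{thm:product} and \ref{thm:general} are proved
in sections \ref{sec:scheme}, \ref{sec:product} and \ref{sec:general} respectively,
and Corollary~\ref{cor:singular} at the end of section~\ref{sec:product}.
Since \cite{LM} assumes $\charac K = 0$,
the appendix (section~\ref{sec:flop}) constructs flops without this assumption.

\section{Preliminaries} \label{sec:prelim}

\subsection{General results}

Let $Z$ be a K3 or abelian surface over an algebraically closed field,
and $q$ a prime different from the characteristic.
Put $H^2_q(Z) = H^2_\et(Z, \bZ_q(1))$, and let $T_q(Z)$ be the orthogonal complement of $\NS(Z)$ in it.
The group $\NS(Z)$ is torsion-free and does not change under extension of algebraically closed fields.
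By the Kummer sequence, $\NS(Z) \otimes \bZ_q$ is saturated in $H^2_q(Z)$.

Recall that the special fiber of a smooth model of a K3 surface $X$ is a (projective) K3 surface,
and that specialization is an isometric embedding $\spe \colon \Pic X_{\overline K} \to \Pic X_0$.

\begin{lemma} \label{lem:corr}
Let $\cZ$, $\cZ'$ be smooth proper algebraic spaces over a discrete valuation ring,
whose geometric generic fibers $Z$, $Z'$ and geometric special fibers $Z_0$, $Z'_0$ are K3 or abelian surfaces.
Let $\Gamma$ be a $2$-cycle on $Z \times Z'$ with integer coefficients.
Then there is a $2$-cycle on $Z_0 \times Z'_0$ with integer coefficients which induces the same map
\[
H^2_q(Z_0) = H^2_q(Z) \to H^2_q(Z') = H^2_q(Z'_0)
\]
for all $q$ different from the residue characteristic.
In particular $\Gamma$ maps $\NS(Z_0)$ into $\NS(Z'_0)$.

For two smooth models of one K3 surface,
there is an isometry between the Picard groups of the geometric special fibers which commutes with $\spe$.
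\end{lemma}

\begin{proof}
Extend the base so that the components of $\Gamma$ are defined over it.
Their closures are flat, so they have cycle classes compatible with restriction to the fibers
(\cite[Cycle, \S 2]{SGA}; the construction is \'etale local and applies to algebraic spaces).
Take the special fibers of the closures.
For the last assertion, apply this to the diagonal in both directions.
\end{proof}

\begin{theorem}[Artin \cite{Ar74}] \label{thm:artin}
Let $R_0$ be a complete noetherian local domain,
and $\cS$ a flat projective $R_0$-scheme whose geometric fibers are surfaces with at worst rational double points.
Then there are a local domain $R \supset R_0$ finite over $R_0$,
a smooth proper algebraic space $\cY$ over $R$,
and a morphism $\cY \to \cS_R$ which is the minimal resolution on every geometric fiber.
\end{theorem}

\subsection{K3 surfaces}

By Riemann--Roch, if $\delta$ is a root on a K3 surface then $\delta$ or $-\delta$ is effective.
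A smooth rational curve $C$, also called a $(-2)$-curve, defines the reflection $s_C(v) = v + (v \cdot C)C$.
For a finite set $J$ of $(-2)$-curves, let $\Phi_J$ be the set of classes $w(C)$,
where $C \in J$ and $w$ is a product of reflections in members of $J$.

\begin{lemma} \label{lem:roots}
Let $Z$ be a K3 surface over an algebraically closed field.
\begin{enumerate}
\item Let $L$ be nef with $L^2>0$.
The set $J$ of integral curves orthogonal to $L$ is a finite set of $(-2)$-curves,
and every root orthogonal to $L$ lies in $\Phi_J$.
If $J$ is empty, $L$ is ample.
\item For any finite set $J$ of $(-2)$-curves,
every element of $\Phi_J$ is, up to sign, the class of an effective divisor with components in $J$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the Hodge index theorem and adjunction, $J$ is a configuration of $(-2)$-curves of type ADE.
An effective root orthogonal to $L$ has all its components in $J$,
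and in a lattice of type ADE every root is conjugate to a simple root under the Weyl group.
The last assertion is Nakai's criterion.

(2) The matrix $(-C \cdot C')_{C,C' \in J}$ is a symmetric generalized Cartan matrix,
and $\Phi_J$ is the image of its set of real roots under $\bZ^J \to \Pic Z$.
Every root of a Kac--Moody algebra is positive or negative \cite[\S\S 1.3, 3.7, 5.1]{Kac}.
\end{proof}

The next proposition is due to Liedtke--Matsumoto \cite[Section 4]{LM} when $\charac K = 0$.
A proof in general is given in section~\ref{sec:flop}.

\begin{proposition} \label{prop:flop}
Let $\cX$ be a smooth model of a K3 surface $X$ over $K$, and $L$ an ample line bundle on $X$.
\begin{enumerate}
\item Let $C \subset X_0$ be a $(-2)$-curve with $\spe(L) \cdot C<0$.
After a finite unramified extension of $K$ there is a smooth model $\cX^+$, the \emph{flop} in $C$,
which contains $\cX \setminus C$ as an open subspace.
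The identity of $X_0 \setminus C$ extends to an isomorphism $X_0 \cong X_0^+$,
under which the specialization of $L$ on $\cX^+$ is $s_C(\spe(L))$.
\item After finitely many such flops the specialization of $L$ is nef.
\end{enumerate}
\end{proposition}

\begin{definition} \label{def:SI}
(1) As in \cite{M1}, a \emph{Shioda--Inose structure of product type} on a K3 surface $Y$ over a field $F$
is an elliptic fibration on $Y_{\overline F}$ with a section and two fibers of type $\rII^*$.

(2) Let $Y$ be a K3 surface and $A$ an abelian surface over an algebraically closed field of characteristic $0$.
A \emph{Shioda--Inose structure} on $Y$ with abelian surface $A$
is a rational map $\pi_Y \colon Y \dashrightarrow \Km A$ of degree $2$ such that, for all $q$,
the map $\pi_{Y*} \colon T_q(Y) \to T_q(\Km A)$ is bijective and doubles the intersection form.
Over $\bC$ this is the definition of Morrison \cite{Mo}.
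\end{definition}

In (2), the quotient map $\pi_A \colon A \dashrightarrow \Km A$ has the same property as $\pi_Y$ (see \cite{Mo}).
Hence
\begin{equation} \label{eq:theta}
\theta = \tfrac12 \pi_Y^* \pi_{A*} \colon T_q(A) \to T_q(Y)
\quad \text{is an isometry with inverse} \quad \tfrac12 \pi_A^* \pi_{Y*}.
\end{equation}

\subsection{Known criteria for good reduction}

By smooth and proper base change, weak good reduction implies (U).
We use two results in the other direction.

\begin{theorem}[{\cite[Theorem 1.1]{CLL}}] \label{thm:CLL}
Let $K$ have mixed characteristic, and let $X$ be a K3 surface with potential weak good reduction.
If $H^2_\et(X_{\overline K}, \bQ_p)$ is crystalline,
then $H^2_\et(X_{\overline K}, \bQ_l)$ is unramified for all $l \neq p$.
\end{theorem}

\begin{lemma}[{cf.\ \cite[Sections 3 and 4]{M1}}] \label{lem:abelian}
An abelian surface over $K$ satisfying {\rm (U)} has potential good reduction.
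\end{lemma}

\begin{proof}
Let $N$ be the ($l$-adic or $p$-adic) monodromy operator of $H^1$.
By (U), $\exp N$ acts trivially on $\bigwedge^2 H^1$.
As $\dim H^1 = 4$, this forces $\exp N = \pm 1$, so $N=0$.
Thus $H^1$ is potentially unramified or potentially crystalline,
and we conclude by Serre--Tate \cite{ST} or by Coleman--Iovita \cite{CI}.
\end{proof}

\section{Proof of the criterion for scheme models} \label{sec:scheme}

In this section we prove Theorem~\ref{thm:scheme}.
The implication (2) $\Rightarrow$ (1) is trivial,
and (1) $\Rightarrow$ (3) amounts to the following proposition.
For a root which is the class of an irreducible curve, it is the familiar obstruction to being a scheme.
The difficulty is that the root may be reducible, with no component orthogonal to $\Pic X$.

\begin{proposition} \label{prop:key}
If a K3 surface $X$ has a smooth model $\cX$ which is a scheme,
then no root of $\Pic X_0$ is orthogonal to $\Pic X$.
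\end{proposition}

\begin{proof}
Suppose that $\delta$ is such a root. We may assume it is effective.
We show that $\lvert \delta \rvert$ has no base point, which is absurd since $\delta^2<0$.

Let $x \in X_0$ be a closed point.
Choose an affine open $U \subset \cX$ containing the image of $x$, and let $U_0 \subset X_0$ be its inverse image.
By Goodman's theorem \cite{Go}, the complement of a nonempty affine open subset of a smooth projective surface
is the support of an effective ample divisor.
Applying this over $\overline K$ and taking a norm,
we obtain an effective ample divisor $D$ on $X$ with support $X \setminus U$.

\begin{claim} \label{claim:positive}
Let $\cX'$ be a smooth model of $X$ over a finite unramified extension,
which contains the base change of $U$ as an open subspace.
Then the specialization of $D$ has positive degree on every integral curve $B \subset X'_0$ which meets $U_0$.
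\end{claim}

Indeed, $\cX'$ is separated, so the inclusion of $U$ is an affine morphism.
Hence its complement has pure codimension one (apply \cite[21.12.7]{EGA} on an \'etale cover).
The special fiber is irreducible and meets $U$.
So this complement is the support of the closure $\cD$ of $D$.
Now $B$ is not contained in $\cD$, and it meets $\cD$ because $U_0$ contains no complete curve.
This proves the claim.

Apply Proposition~\ref{prop:flop} to $D$.
We get successive flops in curves $C_1, \dots, C_n$ such that $w(\spe(D))$ is nef, where $w = s_{C_n} \cdots s_{C_1}$.
By the claim and induction, each $C_i$ is disjoint from $U_0$ and each of the models contains $U$.
The identifications of their special fibers with $X_0$ are the identity on $U_0$.
By the claim for the last model, the curves orthogonal to $w(\spe(D))$ are also disjoint from $U_0$.
Let $J$ consist of these curves together with $C_1, \dots, C_n$.

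The root $w(\delta)$ is orthogonal to $w(\spe(D))$, so it lies in $\Phi_J$ by Lemma~\ref{lem:roots}~(1).
Therefore $\delta \in \Phi_J$.
Since $\delta$ is effective, Lemma~\ref{lem:roots}~(2) gives a member of $\lvert \delta \rvert$ with components in $J$.
This member does not pass through $x$.
\end{proof}

We now prove (3) $\Rightarrow$ (2).
We first find a projective model over some finite extension, and then descend it.

\medskip

Step (1).
The hyperplanes orthogonal to the roots form a locally finite family in the positive cone of $\Pic X_0 \otimes \bR$.
By assumption none of them contains $\Pic X$.
Hence there is an ample $L \in \Pic X$ such that $\spe(L)$ is orthogonal to no root.
This property is preserved by reflections.
By Proposition~\ref{prop:flop} and Lemma~\ref{lem:roots}~(1),
there is a smooth model over a finite extension $K'$ on which $L$ extends to a line bundle ample on both fibers.
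The extension $K'/K$ may be wildly ramified or inseparable.

\medskip

Step (2).
Let $\cM$ be the stack of K3 surfaces with a polarization of degree $L^2$, not necessarily primitive.
It is a separated Deligne--Mumford stack of finite type over $\bZ$ \cite[Theorem 4.3.3]{Ri}.
By (U) and Theorem~\ref{thm:CLL} there is a prime $l \neq p$ with $H^2_\et(X_{\overline K}, \bQ_l)$ unramified.
Let $\cM' \to \cM[1/l]$ be the finite \'etale cover parametrizing bases of $H^2_\et(-, \bZ/l^2)$.

An automorphism of a geometric point of $\cM'$ has finite order and is trivial on $H^2_\et(-, \bZ/l^2)$.
Hence it is trivial on $H^2_\et(-, \bZ_l)$.
But the automorphism group of a K3 surface acts faithfully on this module
(by the Torelli theorem in characteristic $0$, and by \cite[Theorem 1.4]{Ke} in positive characteristic).
Thus $\cM'$ is a separated algebraic space.

The pair $(X,L)$ gives a point of $\cM'(K_1)$ for some finite unramified Galois extension $K_1/K$.
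We may assume $K_1 \subset K'$.
By Step (1) and the finiteness of $\cM' \to \cM[1/l]$, this point extends over $\cO_{K'}$.
The scheme-theoretic image of $\Spec \cO_{K'}$ in $\cM' \times \Spec \cO_{K_1}$
is integral, and it is proper, quasi-finite and birational over $\cO_{K_1}$.
It is therefore a section.
So $(X,L)_{K_1}$ extends to an object of $\cM(\cO_{K_1})$.

As $\cM$ is separated, the Galois descent datum on the generic fiber extends to this object.
As $\cO_{K_1}$ is \'etale over $\cO_K$, the object descends.
We obtain a smooth model of $X$ over $\cO_K$ on which $L$ extends to an ample line bundle.
This proves Theorem~\ref{thm:scheme}.

\begin{corollary} \label{cor:potential}
Let $X$ be a K3 surface satisfying {\rm (U)} and having potential weak good reduction.
The following are equivalent:
$X$ has potential good reduction;
$X$ has a smooth projective model over $K_X$;
no root of $\Pic X_0$ is orthogonal to $\Pic X_{\overline K}$.
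\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:scheme} over finite extensions of $K$,
noting that $\Pic X_{K_X}$ has finite index in $\Pic X_{\overline K}$.
\end{proof}

\section{Shioda--Inose structures of product type} \label{sec:product}

In this section we prove Theorem~\ref{thm:product} and Corollary~\ref{cor:singular}.
In contrast to \cite{M1}, we use the Kummer surface only at one generic point of characteristic $0$.
We
\begin{enumerate}
\item write Inose's equation for $Y$ in a form valid over $\bZ$,
\item compare the roots on its fibers with isomorphisms of elliptic curves, and
\item apply Theorem~\ref{thm:scheme}.
\end{enumerate}

\medskip

Step (1).
Let $Q$ be a Weierstrass cubic, possibly singular, with coefficients $A_1,A_2,A_3,A_4,A_6$ in some ring.
For units $\beta$, $\gamma$ let $S(Q;\beta,\gamma)$ be the Weierstrass surface over $\bP^1$
\begin{equation} \label{eq:S}
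y^2 + A_1txy + A_3t^3y = x^3 + A_2t^2x^2 + A_4t^4x + \gamma t^5 + A_6t^6 + \beta t^7,
\end{equation}
where the coefficient of index $i$ is regarded as a section of $\cO(2i)$.
Over $t \neq 0,\infty$ it can be written as $f_Q(x,y) = \beta t + \gamma t^{-1}$, where
\[
f_Q = y^2 + A_1xy + A_3y - x^3 - A_2x^2 - A_4x - A_6 .
\]
Over an algebraically closed field, define an unordered pair $\{j,j'\}$ by
\begin{equation} \label{eq:j}
jj' = \frac{c_4(Q)^3}{\beta\gamma}, \qquad j+j' = \frac{\Delta(Q)}{\beta\gamma} + 1728 .
\end{equation}

\begin{lemma} \label{lem:sing}
Let $S = S(Q;\beta,\gamma)$ over an algebraically closed field of any characteristic.
\begin{enumerate}
\item The pair $\{j,j'\}$ determines $S$ up to isomorphism.
\item $S$ has only rational double points, and its minimal resolution is a K3 surface.
There are two points of type $E_8$, over $t=0$ and $t=\infty$.
There are further singular points if and only if $j=j'$.
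\end{enumerate}
\end{lemma}

\begin{proof}
By rescaling $x$, $y$, $t$ we may assume $\beta=\gamma=1$. This does not change \eqref{eq:j}.

(1) Two cubics with the same $c_4^3$ and $\Delta$ are both smooth with the same $j$-invariant,
both nodal, or both cuspidal.
So they differ by a Weierstrass change of coordinates, with some scaling factor $\lambda$.
In the first two cases $\lambda^{12}=1$, and in the third we may take $\lambda=1$.
The change multiplies $f_Q$ by $\lambda^6 = \pm 1$, and the sign is absorbed by $t \mapsto \pm t$.

(2) Over $t=0$ and $t=\infty$, equation \eqref{eq:S} has the shape which in Tate's algorithm gives type $\rII^*$,
that is, one singular point of type $E_8$.
Any other singular point has $t=\pm1$ and corresponds to a singular point of the cubic $f_Q = \pm 2$.
The discriminants of these two cubics are $\Delta(Q) - 1728 \pm 2c_6(Q)$, and their product is
\[
(\Delta(Q)+1728)^2 - 4c_4(Q)^3 = (j-j')^2 .
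\]
Move such a point to $x=y=0$ and put $t = \pm(1+v)$. The equation becomes
\[
g(x,y) = x^3 \pm v^2/(1+v)
\]
with $g$ a quadratic form, monic in $y$.
If the cubic is nodal, the singularity is $A_1$.
If it is cuspidal we may assume $g=y^2$, and the singularity is $A_2$ unless the characteristic is $2$.
In characteristic $2$ the equation reads $(y+v)^2 = x^3 + v^3/(1+v)$, which is $D_4$.
Finally $S$ has trivial dualizing sheaf and $H^1(S,\cO_S)=0$, so its minimal resolution is a K3 surface.
\end{proof}

Let $Y$ be this resolution.
The zero section, the fiber and the exceptional curves over $t=0,\infty$
span a unimodular lattice $M$ of rank $18$.
Write $\Pic Y = M \oplus N$, with $N$ negative definite.
An effective root in $N$ is supported in fibers and misses the zero section,
so it consists of exceptional curves of $Y \to S$.
By the lemma,
\begin{equation} \label{eq:noroot}
N \text{ contains no root if } j \neq j' .
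\end{equation}

Now let $E$, $E'$ be Weierstrass equations over a ring, with invertible discriminants.
Denote their usual quantities by $a_i, b_i, c_i, \Delta$ and $a'_i, b'_i, c'_i, \Delta'$.
Put
\begin{align*}
B_2 &= b_2b'_2, \qquad B_4 = b_2^2b'_4 + b_2'^2b_4 - 24b_4b'_4, \\
B_6 &= b_2^3b'_6 + b_2'^3b_6 + 2b_2b'_2b_4b'_4 - 36(b_2b_4b'_6 + b'_2b'_4b_6) + 216b_6b'_6,
\end{align*}
and let $Q$ be the cubic with coefficients $A_1 = a_1a'_1$, $A_3 = a_1^3a'_3 + a_1'^3a_3$ and
\[
A_2 = \frac{B_2-A_1^2}{4}, \qquad A_4 = \frac{B_4-A_1A_3}{2}, \qquad A_6 = \frac{B_6-A_3^2}{4}.
\]
These are polynomials in the $a_i$, $a'_i$ with \emph{integer} coefficients,
because $b_2 \equiv a_1^2$ and $b_6 \equiv a_3^2$ modulo $4$, and $b_4 \equiv a_1a_3$ modulo $2$.
Expanding $c_4(Q) = B_2^2-24B_4$ and $c_6(Q) = -B_2^3+36B_2B_4-216B_6$, we find
$c_4(Q) = c_4c'_4$ and $c_6(Q) = -c_6c'_6$. Consequently
\[
\Delta(Q) = c_4^3\Delta' + c_4'^3\Delta - 1728\Delta\Delta'
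\]
in $\bZ[a_i,a'_i]$. We define
\[
S(E,E') = S(Q;\Delta,\Delta').
\]
Over an algebraically closed field its invariants \eqref{eq:j} are $j(E)$ and $j(E')$.
We denote its minimal resolution by $\In(E,E')$.

In characteristic $0$, Lemma~\ref{lem:sing}~(1) identifies $\In(E,E')$ with Inose's surface
\[
y^2 = x^3 - 3ax - 2b + t + t^{-1}, \qquad a^3 = JJ', \quad b^2 = (1-J)(1-J'),
\]
where $J = j(E)/1728$ and $J' = j(E')/1728$.
This surface has a Shioda--Inose structure with abelian surface $E \times E'$ (\cite{In}, \cite{SI}; see also \cite{Sh}).

\begin{lemma} \label{lem:normalform}
Over an algebraically closed field of any characteristic,
a K3 surface with a Shioda--Inose structure of product type is isomorphic to $\In(E,E')$ for some elliptic curves $E$, $E'$.
\end{lemma}

\begin{proof}
Take a minimal Weierstrass equation, with coefficients $a_i(t)$ of degree at most $2i$,
and put the fibers of type $\rII^*$ at $t=0,\infty$.
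By Tate's algorithm \cite[IV.9]{Si}, after a substitution $x \mapsto x+r$, $y \mapsto y+sx+u$ we have
$\ord_t a_i \geq i$ for $i \leq 4$ and $\ord_t a_6 = 5$.
Substitutions with $t^2 \mid r$, $t \mid s$, $t^3 \mid u$ preserve these conditions.
So $r$, $s$, $u$ can be taken to be polynomials of degree at most $1$, $0$, $2$.

By symmetry, the corresponding conditions at $\infty$ are achieved by a substitution with
$r \in \langle t^3,t^4 \rangle$, $s \in \langle t^2 \rangle$, $u \in \langle t^4,t^5,t^6 \rangle$,
and this preserves the conditions at $0$.
The equation now has the form \eqref{eq:S}.
Take $E$, $E'$ with $j$-invariants given by \eqref{eq:j}, and use Lemma~\ref{lem:sing}~(1).
\end{proof}

These are the elliptic curves of Theorem~\ref{thm:product}.

\medskip

Step (2).
Let $E_0$, $E'_0$ be elliptic curves in Weierstrass form over an algebraically closed field $\kappa$.
Let $\Lambda$ be the ring of Witt vectors of $\kappa$ if $\charac \kappa>0$, and $\Lambda=\kappa$ otherwise.
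Deforming the ten coefficients, we obtain Weierstrass equations $\cE$, $\cE'$
over a power series ring $R_0$ in ten variables over $\Lambda$.
Apply Theorem~\ref{thm:artin} to $S(\cE,\cE')$, and let $\cY$ over $R$ be the result.

For a geometric point $s$ of $\Spec R$ we have $Y_s = \In(E_s,E'_s)$ and $\Pic Y_s = M_s \oplus N_s$.
The closed point is denoted by $0$.
Specialization maps the lattices $M_s$ onto one another.
Indeed, an exceptional curve over $t=0$ or $\infty$ specializes to a sum of such curves,
and the lattices are unimodular of the same rank.

We identify $\Hom_s = \Hom(E_s,E'_s)$ with the orthogonal complement of the two factors in $\NS(E_s \times E'_s)$.
Then $\phi \cdot \phi = -2\deg\phi$, so the roots of $\Hom_s$ are the isomorphisms.

\begin{proposition} \label{prop:compare}
There are correspondences $\theta_s$ with rational coefficients, from $E_s \times E'_s$ to $Y_s$,
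with the following properties.
\begin{enumerate}
\item For every prime $q \neq \charac s$, $\theta_s$ maps
$H^1_\et(E_s,\bZ_q) \otimes H^1_\et(E'_s,\bZ_q)(1)$
isometrically onto the orthogonal complement of $M_s$ in $H^2_q(Y_s)$.
\item They induce isometries $\Hom_s \otimes \bQ \to N_s \otimes \bQ$ which commute with specialization to $0$.
If $\charac s=0$, then $\theta_s(\Hom_s) = N_s$.
\item $\theta_0$ maps the set of isomorphisms $E_0 \to E'_0$ bijectively onto the set of roots of $N_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The geometric generic point $\eta$ has characteristic $0$, and $\Hom_\eta=0$.
By \eqref{eq:theta}, $Y_\eta$ has Picard number $18$, so $\Pic Y_\eta = M_\eta$.
Thus the correspondence \eqref{eq:theta} satisfies (1), and its inverse is also given by a correspondence.
For any other $s$, specialize these two correspondences by Lemma~\ref{lem:corr},
along a discrete valuation ring dominating the local ring of $R$ at $s$.
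(If they are then defined over a larger field than that of $s$, spread them out and specialize once more.)

(2) Since $\theta_s$ and its inverse are algebraic, they preserve rational divisor classes.
This gives the isometry.
Fix $l \neq \charac\kappa$.
As $R$ is strictly henselian, the $l$-adic cohomology of each fiber is canonically that of the closed fiber,
and under this identification all the $\theta_s$ act in the same way.
This gives the compatibility.
By (1) and the saturation of N\'eron--Severi groups,
$\theta_s(\Hom_s \otimes \bZ_q) = N_s \otimes \bZ_q$ for all $q \neq \charac s$.
If $\charac s=0$ this covers all primes.

(3) By (2) we may assume $\charac\kappa = p>0$.
Again by (2), it suffices to show that every root of $\Hom_0$ or $N_0$
comes from $\Hom_s$ or $N_s$ for some $s$ of characteristic $0$.

An isomorphism $E_0 \to E'_0$ is a Weierstrass change of coordinates.
Lift the equation of $E_0$ and the change of coordinates to $\Lambda$.
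This gives a $\Lambda$-point of $\Spec R_0$ over which the isomorphism lifts.
Take $s$ above its generic point.

Let $\delta \in N_0$ be a root.
In the universal deformation space of $Y_0$, the locus where $\delta$ lifts is defined by one equation \cite[\S 1]{De}.
By Grothendieck's existence theorem, $\delta$ therefore extends to a line bundle on $\cY \otimes R/(f)$
for some $f$ in the maximal ideal of $R$.
Let $s$ be a geometric generic point of a component of $\Spec R/(f)$.
Then $\delta$ comes from a root of $N_s$.
The component has dimension at least $10 = \dim R_0/(p)$, and $R$ is finite over $R_0$.
So if $s$ had characteristic $p$, it would lie above the generic point of $\Spec R_0/(p)$.
There $j(E_s) \neq j(E'_s)$, contrary to \eqref{eq:noroot}.
Hence $\charac s=0$.
\end{proof}

\medskip

Step (3).
Let $Y$ be as in Theorem~\ref{thm:product}, so that $Y_{\overline K} \cong \In(E,E')$.
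Apply Proposition~\ref{prop:compare}~(1) with $\kappa = \overline K$ and $s=0$.
Over a finite extension of $K$ the curves and the correspondence are defined,
and so $E \times E'$ satisfies (U).
By Lemma~\ref{lem:abelian}, over a further finite extension,
$E$ and $E'$ have integral Weierstrass equations with unit discriminants.
Apply Theorem~\ref{thm:artin} to the surface $S(E,E')$ formed with these equations.
This shows that $Y$ has potential weak good reduction.

Next take $\kappa = \overline k$, and let $E_0$, $E'_0$ be the reductions.
The two equations define a point of $\Spec R_0$ with values in the integers of a finite extension
of the completed maximal unramified extension of $K$.
After a finite extension it lifts to $\Spec R$. Let $s$ be its geometric generic point.
By Lemma~\ref{lem:corr}, the embedding $\Pic Y_{\overline K} \subset \Pic Y_0$ may be computed on the pull-back of $\cY$.
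So it is the embedding
\[
M_s \oplus N_s \subset M_0 \oplus N_0, \qquad M_s = M_0 .
\]
The roots orthogonal to $\Pic Y_{\overline K}$ are therefore the roots of $N_0$ orthogonal to $N_s$.
By Proposition~\ref{prop:compare} (2) and (3),
they correspond to the isomorphisms $E_0 \to E'_0$ orthogonal to $\Hom(E,E')$.
The equivalence of (1), (2) and (3) now follows from Corollary~\ref{cor:potential}.

Finally assume that $\Hom(E,E')=0$ and that $E_0 \not\cong E'_0$.
Then $\Pic Y_{\overline K} = M_0$, and $N_0$ has no root.
Suppose that a root $m+n$, with $m \in M_0$ and $n \in N_0$, is orthogonal to an ample class $L \in \Pic Y$.
Then $m \cdot L=0$, so $m$ and $n$ lie in negative definite even lattices.
Since $m^2+n^2=-2$, one of them vanishes, and this must be $n$.
Thus $m$ is a root on $Y_{\overline K}$ orthogonal to an ample class, which is impossible.
By Theorem~\ref{thm:scheme}, $Y$ has a smooth projective model over $\cO_K$.
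The proof of Theorem~\ref{thm:product} is complete.

\begin{remark} \label{rem:counter}
Let $p$ be any prime, and take $j(E)=0$ and $j(E')=p$.
None of the thirteen rational $j$-invariants with complex multiplication is a prime,
so $E$ and $E'$ are not isogenous.
Over a suitable finite extension of $\bQ_p$, the surface $\In(E,E')$ has weak good reduction by Theorem~\ref{thm:artin},
so its cohomology is unramified and crystalline.
By Theorem~\ref{thm:product} it has good reduction over no finite extension.
This contradicts \cite[Theorems 0.1 and 0.3]{M1}.
The gap is in Step (4) of the proof given there.
The fiberwise inversion of an elliptic fibration on the Kummer model is used as an automorphism of the model,
whereas a priori it is only a birational map.
\end{remark}

\begin{remark}
No condition on the Galois representations $H^2_\et(Y_{\overline K},\bQ_q)$ can replace (3).
Let $E$, $E'$ be non-isogenous lifts of one ordinary curve $E_0$ over $\overline\bF_p$,
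and let $E''$ be isogenous to $E'$ with reduction not isomorphic to $E_0$.
Over a large $p$-adic field, $\In(E,E')$ and $\In(E,E'')$ have isomorphic representations for all $q$, including $q=p$,
by Proposition~\ref{prop:compare}~(1).
The second surface has good reduction, while the first does not even have potential good reduction.
\end{remark}

\begin{remark} \label{rem:extension}
An extension of $K$ is in general necessary in Theorem~\ref{thm:product}~(2), for every prime $p$.
Take an ordinary curve $E_0$ over $\overline\bF_p$ with automorphism group $\{\pm1\}$.
Take an endomorphism $\psi$ whose degree is a prime dividing neither $p$ nor the discriminant of $\End E_0$.
Then $\psi$ has nonzero trace.
Let $E$ be a lift of $E_0$ without complex multiplication, and $E'$ its quotient by the lift of $\ker\psi$.
Then $E' \not\cong E$, $E'_0 \cong E_0$, and (3) holds.
So $Y=\In(E,E')$ has good reduction over some $p$-adic field $K$, and we may assume $K_Y=K$.

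Twist $Y$ by the fiberwise inversion, along the unramified quadratic extension $K_2/K$.
The resulting surface $Y'$ satisfies (U) and has good reduction over $K_2$.
By Lemma~\ref{lem:sing} the only reducible fibers of $Y$ are those of type $\rII^*$.
So $N$ is isomorphic to the Mordell--Weil group, and the inversion acts on it by $-1$.
Hence $\Pic Y' \subset M$.
Since $N_0$ contains a root, Theorem~\ref{thm:scheme} shows that $Y'$ does not have good reduction over $K$.
\end{remark}

We turn to singular K3 surfaces.
The orthogonal complement of $\Pic Y$ in the Picard group of a supersingular reduction,
which governs the answer, was studied by Shimada \cite{Sd}.

\begin{proof}[Proof of Corollary~{\rm \ref{cor:singular}}]
By \cite{SI} and \cite{In}, we have $Y \cong \In(E,E')$,
where $E$ and $E'$ have complex multiplication by orders in one imaginary quadratic field $F$,
and the form on $T \otimes \bQ$ is a positive multiple of the norm form of $F$.
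The $j$-invariants are algebraic integers.
So $Y$ has potential weak good reduction everywhere, and Theorem~\ref{thm:product} applies at every place.

By Hilbert reciprocity, the number of places of $\bQ$ at which $T \otimes \bQ$ does not represent $-2$ is even.
The real place is one of them, so there is a finite one as well.
Hence the condition on $T$ holds for at most one $p$, and such a $p$ does not split in $F$.

Suppose that $Y$ does not have potential good reduction at a place above $p$.
By Corollary~\ref{cor:potential} there is a root orthogonal to $\Pic Y$.
Its class lies in $T_q(Y) = T \otimes \bZ_q$ for every $q \neq p$.

Conversely, suppose the condition on $T$ holds for $p$, and fix a place $v$ above $p$.
The reductions $E_0$, $E'_0$ at $v$ are supersingular, since $p$ does not split.
Let $V$ be the orthogonal complement of $\Hom(E,E')$ in $\Hom(E_0,E'_0)$.
Then $V \otimes \bQ$ is the space of $F$-antilinear elements of $\Hom(E_0,E'_0) \otimes \bQ$,
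and it has dimension one over $F$.
For $q \neq p$ we have $V \otimes \bZ_q = T_q(E \times E') \cong T \otimes \bZ_q$.
So there is $\phi_q \in V \otimes \bZ_q$ of degree $1$.

The degree form on $V \otimes \bQ$ thus represents $1$ at all places other than $p$, including the real one.
By reciprocity and Hasse--Minkowski there is $\phi \in V \otimes \bQ$ of degree $1$.
We may take $\phi_q=\phi$ for almost all $q$.
By Hilbert's Theorem 90 there is a finite id\`ele $z=(z_q)$ of $F$, with $z_p=1$, such that
$\phi_q = (\overline{z_q}/z_q)\phi = z_q^{-1}\phi z_q$ for $q \neq p$.

Write $E = \bC/\mathfrak a$ and $E' = \bC/\mathfrak a'$ with lattices $\mathfrak a, \mathfrak a' \subset F$.
By the main theorem of complex multiplication \cite[Theorem 5.4]{Sm}, there is $\sigma \in \Gal(\overline\bQ/F)$
with $E^\sigma \cong \bC/z\mathfrak a$ and $E'^\sigma \cong \bC/z\mathfrak a'$.
The identity of $\bC$ gives quasi-isogenies $E \to E^\sigma$ and $E' \to E'^\sigma$ of the same degree.
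Through them $\phi$ becomes a quasi-isogeny of degree $1$ between the reductions of $E^\sigma$ and $E'^\sigma$ at $v$,
orthogonal to $\Hom(E^\sigma,E'^\sigma)$.
Since $\phi z_q = z_q\phi_q$, it is an isomorphism on the $q$-adic Tate modules for all $q \neq p$.
So for large $n$, $p^n\phi$ is an isogeny of degree $p^{2n}$.
On a supersingular curve the only subgroup scheme of this order is the kernel of $p^n$.
Hence $\phi$ is an isomorphism.

By Theorem~\ref{thm:product}, $Y^\sigma = \In(E^\sigma,E'^\sigma)$ does not have potential good reduction at $v$.
Hence $Y$ does not have it at a conjugate of $v$.
\end{proof}

\section{General Shioda--Inose structures} \label{sec:general}

In this section we prove Theorem~\ref{thm:general}.
Following the idea of \cite{M1}, we regard $Y$ both as a double cover and as a quotient of $X = \Km A$.
However, we take the quotient on a singular model, to which the involution does extend.
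By Corollary~\ref{cor:potential} it suffices to
\begin{enumerate}
\item show that $A$ has potential good reduction and $Y$ has potential weak good reduction, and
\item identify the orthogonal complement $V_Y$ of $\Pic Y_{\overline K}$ in $\Pic Y_0$
with the orthogonal complement $V_A$ of $\NS(A)$ in $\NS(A_0)$.
\end{enumerate}
For these purposes we may freely replace $K$ by finite extensions.

\medskip

Step (1).
By \eqref{eq:theta} we may assume that $A$ is defined over $K$ and satisfies (U).
By Lemma~\ref{lem:abelian} we may assume that it has good reduction.
Since $p \neq 2$, so does $X$ \cite[Lemma 4.2]{M1}.
By Ma's sandwich theorem \cite[Theorem 2.5]{Ma} and the Lefschetz principle,
$Y$ is birational to the quotient of $X$ by a symplectic involution $\iota$.

Choose an $\iota$-invariant ample line bundle $L$ on $X$.
By Proposition~\ref{prop:flop}, choose a smooth model $\cX$ on which its extension $\cL$ is nef.
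Then $\cP = \Proj \bigoplus_n H^0(\cX,\cL^{\otimes n})$ is a projective model of $X$.
Its geometric special fiber $P_0$ is obtained from $X_0$ by contracting the curves orthogonal to $\cL$,
and $\cP$ depends only on $(X,L)$ (\cite[Section 4]{LM}; it is the canonical RDP model of \cite{CLL}).
Hence $\iota$ acts on $\cP$, on $P_0$, and on the minimal resolution $X_0$.
The action on $X_0$ is symplectic, because $\iota$ fixes a generator of $H^0(\cX,\Omega^2_{\cX/\cO_K})$.

As $2$ is invertible, $\cP/\langle\iota\rangle$ is flat and projective with geometric special fiber $P_0/\langle\iota\rangle$.
The minimal resolution of $X_0/\langle\iota\rangle$ is a K3 surface
(Nikulin; see \cite[Theorem 3.3]{DK} for odd characteristic).
It maps birationally onto the normal surface $P_0/\langle\iota\rangle$.
The contracted curves form a negative definite configuration on a K3 surface, hence one of type ADE.
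So $P_0/\langle\iota\rangle$ has only rational double points.
Theorem~\ref{thm:artin}, applied to $\cP/\langle\iota\rangle$, gives a smooth model of $Y$ over a finite extension.

\medskip

Step (2).
Since $p \neq 2$ we may work in $2$-adic cohomology, where
\[
V_A = \NS(A_0) \cap T_2(A), \qquad V_Y = \Pic Y_0 \cap T_2(Y_{\overline K}).
\]
The correspondence $2\theta$ of \eqref{eq:theta} has integer coefficients.
By Lemma~\ref{lem:corr},
\[
\theta(V_A) \subset \tfrac12 \Pic Y_0 \cap T_2(Y_{\overline K}).
\]
The right-hand side equals $V_Y$, because $\Pic Y_0 \otimes \bZ_2$ is saturated in $H^2_2(Y_0)$.
In the same way $\theta^{-1}(V_Y) \subset V_A$.
So $\theta$ is an isometry $V_A \cong V_Y$, and Theorem~\ref{thm:general} follows.

\section{Appendix: Flops in arbitrary characteristic} \label{sec:flop}

We prove Proposition~\ref{prop:flop}.
The method, contracting the curve and regluing by an involution, is that of Koll\'ar \cite{Ko} and \cite{LM}.

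\begin{proof}[Proof of Proposition~{\rm \ref{prop:flop}}]
(1) After an unramified extension, $C$ is defined over $k$ and isomorphic to $\bP^1_k$.
Let $\varpi$ be a uniformizer of $\cO_K$, and $\cL$ the extension of $L$ to $\cX$.

We first contract $C$.
Its normal bundle in the special fiber is $\cO(-2)$,
so for each $n$ it has at most one flat lift $C_n \subset \cX \otimes \cO_K/\varpi^n$.
If it lifted for all $n$, Grothendieck's existence theorem would give a curve on $X$ of negative $L$-degree.
So there is a largest $n$ for which $C_n$ exists.
The ideal $I$ of $C_n$ in $\cX$ is locally generated by a regular sequence $(\varpi^n,g)$,
and there is an exact sequence
\[
0 \to \cO_C \xrightarrow{\varpi^n} (I/I^2)|_C \to \cO_C(2) \to 0 .
\]
A splitting would give a map $I \to \cO_C$ with $\varpi^n \mapsto 1$.
Its kernel would be locally of the form $(\varpi^{n+1}, g-\varpi^nh)$, and would define a lift $C_{n+1}$.
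Hence the sequence does not split, and $(I/I^2)|_C \cong \cO(1)^{\oplus 2}$.

Thus $I/I^2$ is ample on $C_n$.
It follows that $H^1(I^m\mathcal F/I^{m+1}\mathcal F)=0$ for every coherent sheaf $\mathcal F$ and all large $m$.
Moreover the elements of $\cO_K/\varpi^n$ lift to functions on every thickening of $C_n$.
These are the hypotheses of Artin's contraction theorem \cite[Theorems 3.1 and 6.2]{Ar70}
for the morphism $C_n \to \Spec \cO_K/\varpi^n$.
We obtain a morphism $f \colon \cX \to \cZ$ of proper algebraic spaces over $\cO_K$, with $f_*\cO_\cX = \cO_\cZ$,
which contracts $C$ to a point $z$ and is an isomorphism elsewhere.
Since $H^1(I^m/I^{m+1})=0$ for all $m \geq 0$, we have $R^1f_*\cO_\cX=0$.
So the special fiber of $\cZ$ is the contraction of $C$ in that of $\cX$, and it has a singularity of type $A_1$ at $z$.

Let $B$ be the henselian local ring of $\cZ$ at $z$.
It is Cohen--Macaulay, and we can choose $x,y \in B$ such that $B/(\varpi,x,y)$ has length $2$.
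Then $B$ is free of rank $2$ over the henselization $B'$ of $\cO_K[x,y]$ at $(\varpi,x,y)$.
The map $\tau(b) = \Tr(b)-b$ is a $B'$-algebra automorphism of $B$, and $b\,\tau(b)$ is the norm of $b$.
So on the punctured spectrum of $B$, the line bundle $\cL \otimes \tau^*\cL$ is the pull-back of the norm of $\cL$.
As $B'$ is regular and local, this norm is trivial. Thus $\tau^*\cL \cong \cL^{-1}$ there.

Now glue $\cZ \setminus \{z\}$ to $\cX \times_\cZ \Spec B$,
the latter being mapped to $\Spec B$ by $\tau \circ f$ in place of $f$.
The data descend to an \'etale neighborhood of $z$,
so the result is an algebraic space $\cX^+$, proper over $\cZ$ and smooth over $\cO_K$.
It contains $\cX \setminus C$ as the complement of a curve $C^+ \cong \bP^1_k$,
and the extension of $L$ has degree $-\cL \cdot C$ on $C^+$.
The birational map between the K3 surfaces $X_0$ and $X_0^+$ is an isomorphism.
Under it the two specializations of $L$ differ by a multiple of $C$ and have opposite degrees on $C$.
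Hence they are exchanged by $s_C$.

(2) On every smooth model a positive multiple of $\spe(L)$ is effective.
So if $\spe(L)$ is not nef, it is negative on some $(-2)$-curve $C$.
Fix an ample class $H$ on $X_0$. Then
\[
0 < s_C(\spe(L)) \cdot H = \spe(L) \cdot H + (\spe(L) \cdot C)(C \cdot H) < \spe(L) \cdot H .
\]
Therefore the process stops after finitely many flops.
\end{proof}

\end{document}
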